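# Entropy without escape of mass, and the exceptions to the inhomogeneous Littlewood conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exceptions to the fully inhomogeneous $p$-adic Littlewood conjecture form a set of Hausdorff dimension zero, and that this set is uncountable. Our examples disprove a conjecture of Bugeaud, Drmota and de Mathan. In the real inhomogeneous problem, we show that the rationally independent exceptions have dimension at least $1/4$, while the exceptions above any badly approximable number have dimension zero. The upper bounds combine measure rigidity with a non-escape of mass theorem for measures of arbitrarily small positive entropy.

## 1. Introduction

Write $\|\cdot\|$ for the distance to the nearest integer and $\dim$ for Hausdorff dimension. The exceptions to Littlewood's conjecture have dimension zero, by Einsiedler, Katok and Lindenstrauss [EKL]. So do the exceptions to its $p$-adic analogue, by Einsiedler and Kleinbock [EK]. We study the exceptional sets when arbitrary shifts are allowed:

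$$\mathcal E_p=\Big\{\alpha\in\mathbb R:\ \liminf_{n\to+\infty}n\|n\alpha-\gamma\|\,|n-\kappa|_p>0\ \text{ for some }\gamma\in\mathbb R,\ \kappa\in\mathbb Z_p\Big\},$$

$$\mathcal E=\Big\{(\alpha,\beta)\in\mathbb R^2:\ \liminf_{n\to+\infty}n\|n\alpha-\gamma_1\|\,\|n\beta-\gamma_2\|>0\ \text{ for some }\gamma_1,\gamma_2\in\mathbb R\Big\}.$$

### The $p$-adic problem

Bugeaud, Drmota and de Mathan [BDM] conjectured that
$$\liminf_{n\to+\infty}n\|n\alpha\|\,|n-\kappa|_p=0\quad\text{for all }\alpha\in\mathbb R,\ \kappa\in\mathbb Z_p. \tag{1}$$
We take this formulation from [AGVY, (1.4)]. See also [CJ, Conjecture 1.6] for the inhomogeneous problem. The best previous result covering all shifts is due to Aka, Gorodnik, Vishe and Yifrach [AGVY]. They prove that the lower limit over $|n|\to\infty$ vanishes for all $\gamma,\kappa$, for Lebesgue almost every $\alpha$ and for every quadratic irrational $\alpha$.

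**Theorem A.** *Let $p$ be a prime.*

1. *$\dim\mathcal E_p=0$.*
2. *For any signs $\epsilon_k=\pm1$ and $\alpha=\sum_{k\ge0}\epsilon_kp^{-2^k}$, there is $\kappa\in\mathbb Z_p$ with*
$$\inf_{n\in\mathbb Z\setminus\{0\}}|n|\,\|n\alpha\|\,|n-\kappa|_p>0.$$

*In particular, (1) is false for every prime $p$.*

### The real problem

Shapira [Sh] answered a question of Cassels by showing that, for almost every pair, the lower limit over $|n|\to\infty$ vanishes for all shifts. He also showed that $\mathcal E$ contains every rational line. Kim [K] proved that $\dim\mathcal E=1$. The rational lines already have dimension one, so this leaves open whether the rest of $\mathcal E$ has dimension zero.

Moshchevitin [M] answered a question of Bugeaud by finding pairs of Liouville numbers in $\mathcal E$ that lie on no rational line. In the other direction, fix a badly approximable $\alpha$ and a shift $\gamma_1$. The works [CZ, CT, HSSZ] give quantitative vanishing for a set of badly approximable $\beta$ of full dimension.

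Put $\Lambda_\alpha=\{(n,n\alpha+m):n,m\in\mathbb Z\}$. Call $\alpha$ *tight* if the measures
$$\frac1T\int_0^T\delta_{\operatorname{diag}(e^{-t},e^t)\Lambda_\alpha}\,dt$$
converge to a probability measure along some sequence $T\to\infty$. Every badly approximable number is tight, and so is almost every number. For $r_1,r_2>0$ with $r_1+r_2=1$, let $\mathrm{Bad}(r_1,r_2)$ be the set of pairs with $\inf_{n\ge1}n\max(\|n\alpha\|^{1/r_1},\|n\beta\|^{1/r_2})>0$.

**Theorem B.**

1. *If $\alpha$ is tight, then $\dim\{\beta:(\alpha,\beta)\in\mathcal E\}=0$.*
2. *$\dim(\mathcal E\cap\mathrm{Bad}(r_1,r_2))=0$ for all weights $r_1,r_2$.*
3. *The pairs in $\mathcal E$ with $1,\alpha,\beta$ linearly independent over $\mathbb Q$ form a set of dimension at least $1/4$. This remains true if the lower limit is taken over $|n|\to\infty$.*

Thus the inhomogeneous analogue of [EK] is true, while that of [EKL] is false even after the rational lines are removed. We do not determine the exact dimension in part 3.

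### The dynamical theorem

Let $X=\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$, and let $A$ be the positive diagonal group. A lattice is *split* if it meets some coordinate axis in rank one and the complementary coordinate plane in rank two.

**Theorem C.** *Let $\mu$ be a probability measure on $X$ that is invariant and ergodic, with positive entropy, under a one-parameter subgroup of $A$. Then either $\mu$-almost every lattice is split, or $\mu$-almost every lattice has a dense $A$-orbit.*

By [EKL], compact $A$-invariant sets carry no entropy. Theorem C extends this to all proper closed invariant sets, apart from the unavoidable split case.

### Method

We follow the scheme of Usuki [U]. A limit of empirical measures that retains entropy has a Haar component, by measure rigidity. Escape of mass is analysed separately, through the short vectors that cause it.

In the homogeneous problem, short vectors give solutions. With shifts they do not, so escape of mass must be excluded. We exclude it by showing that a vector carrying the lattice into the cusp determines an unstable coordinate of the lattice. Positive entropy makes this rare.

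Measure rigidity was applied to translates of positive entropy measures in [EFS] and [Shi], with non-escape of mass coming from extra hypotheses such as friendliness. Our height function is that of Benoist and Quint [BQ], also used in [K].

## 2. Notation and quoted results

Coordinates in $\mathbb R^3$ are $w=(w_0,w_1,w_2)=(w',w_2)$. Put
$$U_{ij}=\{I+yE_{ij}:y\in\mathbb R\},\qquad u(y)=I+yE_{10},\qquad U=U_{10},\qquad N=U_{02}U_{12},$$
$$h_t=\operatorname{diag}(e^{-t},e^t,1),\qquad c_s=\operatorname{diag}(e^{-s},e^{-s},e^{2s}).$$
We also regard $u(y)$ and $h_t$ as elements of $\mathrm{SL}_2(\mathbb R)$.

Let
$$Y=(\mathrm{SL}_2(\mathbb R)\times\mathrm{SL}_2(\mathbb Q_p))/\mathrm{SL}_2(\mathbb Z[1/p]).$$
Its points are the lattices $g\mathbb Z[1/p]^2\subset\mathbb R^2\times\mathbb Q_p^2$, with coordinates $(w_0,w_1,w_2,w_3)$. Put $\mathsf c=(I,\operatorname{diag}(p^{-1},p))$ and $\mathsf a=h_{\log p}\mathsf c$. Let $D$ be the group generated by $\mathsf c$ and the $h_t$.

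Let $W$ be a connected real unipotent group acting on $X$ or $Y$. A Borel set is *$W$-sparse* if it meets each $W$-orbit in a countable set. A measure is *$W$-diffuse* if it vanishes on all $W$-sparse sets.

Every finite measure is uniquely the sum of a $W$-diffuse measure and a measure carried by a $W$-sparse set. Elements normalizing $W$ respect this decomposition. So a measure that is ergodic under a group of such elements is of one type or the other.

We use three known theorems.

**(E) Entropy** [EL, Theorem 7.6]. Let $a$ be a positive real diagonal element with unstable horospherical group $V$, and let $\mu$ be an $a$-invariant probability measure. The following are equivalent:

- $\mu$ has zero entropy for $a$;
- $\mu$ is carried by a $V$-sparse set;
- there is a conull set $Z$ such that $x,vx\in Z$ and $v\in V$ imply $v=e$.

This is the statement that zero entropy means trivial leafwise measures, together with the standard fact that atomic leafwise measures are trivial by Poincaré recurrence.

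**(R) Rigidity** [EKL, Corollary 1.4], [L, Theorem 1.1], [EK]. An $A$-invariant ergodic probability measure on $X$ with positive entropy for $h_1$ is Haar measure. The same holds for $D$ on $Y$. By ergodic decomposition, every invariant probability measure with positive entropy for $h_1$ therefore has full support.

**(B) Berend's theorem** [B]. Let $k$ be a totally real number field and $\Sigma\subset\mathcal O_k\setminus\{0\}$ a multiplicative semigroup. Suppose that $\Sigma$ contains two multiplicatively independent elements, an element each of whose positive powers generates $k$, and, for each real embedding, an element of absolute value greater than one. Then every proper closed $\Sigma$-invariant subset of $(k\otimes\mathbb R)/\mathcal O_k$ is finite.

## 3. Diffuse measures

For $\theta\ge0$, let $Q_\theta$ be the set of matrices
$$g=\begin{pmatrix}u(y)&z\\0&1\end{pmatrix},\qquad |y|\le1,\quad z\in\mathbb R^2,\quad|z|\le\theta.$$
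Write $y=y(g)$. This is a homomorphism on $UN$ with kernel $N$.

A set $B$ is *$(r,\theta)$-thin* if
$$x,gx\in B,\quad g\in Q_\theta\quad\Longrightarrow\quad|y(g)|\le r.$$
The letter $\omega$ always denotes a function with $\omega(r)\to0$ as $r\to0$. A probability measure $\mu$ is *$(\omega,\theta)$-spread* if $\mu(B)\le\omega(r)$ for every $r>0$ and every $(r,\theta)$-thin Borel set $B$. This property is preserved by averaging and by increasing $\theta$. On $Y$ we use only $\theta=0$.

**Lemma 1.** *Let $\mu$ be a probability measure.*

*(a) If $\mu$ is $U$-diffuse, on $X$ or $Y$, then it is $(\omega,0)$-spread for some $\omega$.*

*(b) On $X$, let $W=UN$ or $W=UU_{12}$. If $\mu$ is $W$-diffuse and is carried by a $(W\cap N)$-sparse set, then it is $(\omega,1)$-spread for some $\omega$.*

*Proof.* In (a), take $W=U$. Partition the space into countably many Borel sets, each contained in a small flow box for $W$, and disintegrate along the plaques. This gives
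$$\mu=\iint\delta_{gx_\xi}\,d\eta_\xi(g)\,d\pi(\xi).$$
Here $\pi$ is a probability measure, and $\eta_\xi$ is a probability measure on a set $P_\xi\subset W$ with $P_\xi P_\xi^{-1}\subset W\cap Q_1$.

The atoms of the conditional measures form a $W$-sparse set, so almost every $\eta_\xi$ is nonatomic. Almost every $\eta_\xi$ is also carried by a set meeting each coset of $W\cap N$ countably. Hence $y_*\eta_\xi$ is nonatomic.

If $B$ is thin in the relevant sense, then $y(\{g\in P_\xi:gx_\xi\in B\})$ has diameter at most $r$. So we may take
$$\omega(r)=\int\sup_{s\in\mathbb R}y_*\eta_\xi([s,s+r])\,d\pi(\xi).\qquad\square$$

**Lemma 2.** *Suppose that $\mu_k$ is $(\omega,\theta_k)$-spread, that $\theta_k\to0$, and that $\mu_k$ converges to an $h_1$-invariant probability measure $\mu$. Then $\mu$ has positive entropy for $h_1$.*

*Proof.* Otherwise (E) gives a compact set $B$ with $\mu(B)>1/2$ such that $x,u(y)x\in B$ implies $y=0$. Choose $r$ with $\omega(r)<1/2$. By compactness, some open neighbourhood $B'$ of $B$ is $(r,\theta_k)$-thin for all large $k$. Then $\mu(B)\le\liminf\mu_k(B')\le\omega(r)$, a contradiction. $\square$

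The next lemma uses Furstenberg's method of magnifying a measure [F].

**Lemma 3.** *Let $v(y)$ be a real root group, and suppose that $av(y)a^{-1}=v(by)$ for an integer $b\ge2$. Let $\nu$ be a probability measure on $[0,1]$ with $\nu(I)\le C|I|^d$ for all intervals $I$, where $d>0$. Suppose that*
$$\mu_T=\frac1T\sum_{n=0}^{T-1}\int\delta_{a^nv(y)x}\,d\nu(y)$$
*converges along a subsequence to a probability measure $\mu$. Then the $v(\mathbb R)$-diffuse part of $\mu$ is nonzero and $a$-invariant.*

*Proof.* Invariance is clear. For $I=[k/b^n,(k+1)/b^n)$ with $\nu(I)>0$, let $\eta_I$ be the normalized restriction of $\nu$ to $I$, rescaled to $[0,1]$. Put $x_I=a^nv(k/b^n)x$ and
$$\pi_T=\frac1T\sum_{n<T}\ \sum_{|I|=b^{-n}}\nu(I)\,\delta_{(x_I,\eta_I)}.$$
Then $\mu_T=\iint\delta_{v(y)z}\,d\eta(y)\,d\pi_T(z,\eta)$. The $\pi_T$ are tight along our subsequence. Passing to a further subsequence, they converge to a probability measure $\pi$ that represents $\mu$ in the same way.

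Let $H_m$ denote Shannon entropy for the $b$-adic intervals of length $b^{-m}$. Then
$$\int H_m(\eta)\,d\pi_T=\frac1T\sum_{n<T}\big(H_{n+m}(\nu)-H_n(\nu)\big)\ge dm\log b-o(1).$$
If $\eta_k\to\eta$, then $\limsup H_m(\eta_k)\le H_m(\eta)+\log2$, since only mass at endpoints can pass to a neighbouring interval. Consequently
$$\int H_m(\eta)\,d\pi\ge dm\log b-\log2.$$
A purely atomic $\eta$ has $H_m(\eta)=o(m)$. By bounded convergence, $\eta$ has a nonatomic part with positive $\pi$-probability. So no sparse set carries $\mu$. $\square$

## 4. Non-escape of mass

For $x\in X$, let $x^*$ be the dual lattice. Put $x^\sharp=Jx^*$, where $J$ rotates the first two coordinates by a right angle. Then $(gx)^\sharp=gx^\sharp$ for $g\in\mathrm{SL}_2(\mathbb R)$.

Fix $M\ge10$ and $0<\varepsilon\le M^{-4}/10$, and put $\ell=2\log M$. Using Euclidean norms, define
$$\Delta(x)=\min\Big(\varepsilon,\ \inf\{|w'|:\ 0\ne w\in x\cup x^\sharp,\ |w_2|\le\varepsilon\}\Big).$$
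This function has three elementary properties:

- $\Delta(h_tx)\ge e^{-|t|}\Delta(x)$.
- $\{\Delta\ge\rho\}$ is relatively compact for each $\rho>0$, by Mahler's criterion.
- $\Delta(x)=0$ exactly when $x$ or $x^*$ contains a vector $(0,0,z)$ with $0<|z|\le\varepsilon$.

Let $\mathcal B$ be the set of $x$ with $0<\Delta(x)\le\varepsilon M^{-4}$ for which some nonzero $w\in x\cup x^\sharp$ satisfies
$$|w_2|\le\varepsilon,\qquad|w'|\le M^4\Delta(x),\qquad|w_1|\le|w'|/M. \tag{2}$$

**Lemma 4.**

*(a) If $0<\Delta(x)\le\varepsilon M^{-4}$ and $x\notin\mathcal B$, then $\Delta(h_\ell x)\ge M\Delta(x)$.*

*(b) For $0\le\theta\le1$, the set $\mathcal B\cap\{\Delta\ge2M\varepsilon\theta\}$ is a union of two $(5/M,\theta)$-thin Borel sets.*

*Proof.* (a) Let $0\ne w\in x\cup x^\sharp$ with $|w_2|\le\varepsilon$. If $|w'|>M^4\Delta(x)$, then $|(h_\ell w)'|>M^2\Delta(x)$. Otherwise $|(h_\ell w)'|\ge M^2|w_1|>M|w'|\ge M\Delta(x)$. Also $\varepsilon\ge M\Delta(x)$.

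(b) Form the two sets according to whether the vector in (2) lies in $x$ or in $x^\sharp$. Let $x$ and $\tilde x=gx$ lie in the same set, with vectors $w$ and $\tilde w$ as in (2). Since $Q_\theta^{-1}\subset Q_{2\theta}$, we may interchange the two lattices and assume that
$$g\in Q_{2\theta},\qquad\Delta(\tilde x)\le\Delta(x)=:\Delta.$$

Let $v$ be the preimage of $\tilde w$ under the map $x\to\tilde x$, or $x^\sharp\to\tilde x^\sharp$, induced by $g$. Write $y=y(g)$. In both cases, direct calculation gives
$$|u(y)v'-\tilde w'|\le2\theta|\tilde w_2|\le|\tilde w'|/M,\qquad|v_2-\tilde w_2|\le2\theta|\tilde w'|\le2\varepsilon. \tag{3}$$
Thus $|v'|\le3M^4\Delta$ and $|v_2|\le3\varepsilon$. It follows that
$$|(v\times w)'|\le6\varepsilon M^4\Delta<\Delta,\qquad|(v\times w)_2|\le3M^8\Delta^2\le\varepsilon.$$
One of the vectors $J^{\pm1}(v\times w)$ lies in $x\cup x^\sharp$. The definition of $\Delta$ therefore forces $v\times w=0$.

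So the nonzero vectors $u(y)v'$ and $u(y)w'$ have the same slope, namely $y+w_1/w_0$. By (3) and by (2) for $\tilde w$, this slope has absolute value at most $3/M$. By (2) for $w$, we have $|w_1/w_0|\le2/M$. Hence $|y|\le5/M$. $\square$

**Lemma 5.** *For each $\eta>0$ there is $\rho=\rho(M,\varepsilon,\eta)>0$ such that, whenever $\Delta(x)>0$,*
$$\int_0^T1_{\{\Delta<\rho\}}(h_tx)\,dt\le3\int_0^T1_{\mathcal B}(h_tx)\,dt+\eta T+C(x),$$
*where $C(x)<\infty$ does not depend on $T$.*

*Proof.* Put $f=-\log\Delta$ and $f_0=-\log(\varepsilon M^{-4})$. Let $\psi$ be the $C^1$ function that vanishes on $(-\infty,f_0]$, whose derivative increases linearly from $0$ to $1$ on $[f_0,f_0+\ell/\eta]$ and equals $1$ afterwards.

We always have $|f(h_\ell x)-f(x)|\le\ell$. If $\psi'(f(x))>0$ and $x\notin\mathcal B$, Lemma 4(a) gives $f(h_\ell x)-f(x)\le-\ell/2$. Since $\psi'$ is $\eta/\ell$-Lipschitz,
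$$\psi(f(h_\ell x))-\psi(f(x))\le\frac\ell2\Big(-\psi'(f(x))+3\cdot1_{\mathcal B}(x)+\eta\Big).$$
Replace $x$ by $h_tx$ and integrate over $[0,T]$. Since $\psi\ge0$, the integral of the left side is at least $-\int_0^\ell\psi(f(h_tx))\,dt$. Take $\rho=e^{-f_0-\ell/\eta}$. $\square$

**Proposition 6.** *In each of the following cases, every weak-$*$ limit of the measures $\mu_T$ as $T\to\infty$ is a probability measure.*

*(a) $\mu_T=\frac1T\int_0^Th_t\mu\,dt$ on $X$, where $h_t\mu$ is $(\omega,e^{-t})$-spread for all $t\ge0$.*

*(b) $\mu_T=\frac1T\int_0^Th_t\mu\,dt$ on $Y$, where $h_t\mu$ is $(\omega,0)$-spread for all $t\ge0$.*

*(c) The $\mu_T$ are $(h_t)$-invariant and $(\omega,0)$-spread on $X$, and $\mu_T(\Delta=0)\to0$ for every choice of $\varepsilon$.*

*Proof.* Given $\eta>0$, choose $M$ with $\omega(5/M)\le\eta$.

(a) Let $Z$ be the set of $x$ such that neither $x$ nor $x^*$ has a nonzero vector of length at most $3M\varepsilon$. Choose $\varepsilon$ so small that $\mu(Z)\ge1-\eta$. For $x\in Z$,
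$$\Delta(h_tx)\ge\min(\varepsilon,\,2M\varepsilon e^{-t}).$$
Since $\Delta<\varepsilon$ on $\mathcal B$, Lemma 4(b) with $\theta=e^{-t}$ gives $\mu\{x\in Z:h_tx\in\mathcal B\}\le2\eta$. Divide the inequality of Lemma 5 by $T$ and integrate over $Z$, applying dominated convergence to $\min(1,C(x)/T)$. We obtain $\limsup\mu_T(\Delta<\rho)\le8\eta$. As $\eta$ is arbitrary, no mass escapes.

(b) The map $Y\to X$ given by
$$x\mapsto\{(w_0,w_1):w\in x,\ w_2,w_3\in\mathbb Z_p\}\oplus\mathbb Z$$
is proper and $\mathrm{SL}_2(\mathbb R)$-equivariant. Preimages of $(r,0)$-thin sets are $(r,0)$-thin. Apply (a) to the image of $\mu$.

(c) Invariance and Lemmas 4(b) and 5 give $\mu_T(\Delta<\rho)\le7\eta+\mu_T(\Delta=0)$, with $\rho$ independent of $T$. $\square$

## 5. Rigidity of closed invariant sets

**Proposition 7.** *Let $\mu$ be a probability measure on $X$ invariant under $a_t=\operatorname{diag}(e^{\lambda_0t},e^{\lambda_1t},e^{\lambda_2t})$, where $\lambda_0+\lambda_1+\lambda_2=0$. Then $A\operatorname{supp}\mu$ is dense in each of these cases:*

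*(i) $\lambda_1>\lambda_0$, $\lambda_2\ne0$, and $\mu$ is $U$-diffuse;*

*(ii) $\lambda_1>\lambda_0\ge\lambda_2$, and $\mu$ is $(\omega,1)$-spread.*

*Proof.* We have $h_t=c_{\sigma t}a_{\tau t}$, where
$$\sigma=\frac{-\lambda_2}{\lambda_1-\lambda_0},\qquad\tau=\frac2{\lambda_1-\lambda_0}.$$
So $h_t\mu=c_{\sigma t}\mu$. Conjugation by $c_s$ maps $Q_\theta$ onto $Q_{e^{-3s}\theta}$ and preserves $y(g)$. Hence $c_s$ maps $(\omega,\theta)$-spread measures to $(\omega,e^{-3s}\theta)$-spread measures.

In case (i), $\mu$ is $(\omega,0)$-spread by Lemma 1. In case (ii), the inequality $\lambda_0\ge\lambda_2$ is equivalent to $\sigma\ge1/3$. In both cases $h_t\mu$ is $(\omega,e^{-t})$-spread for all $t\ge0$.

Let $\mu'$ be a limit of $\frac1T\int_0^Th_t\mu\,dt$. It is a probability measure by Proposition 6(a). It is $A$-invariant, because $\lambda_2\ne0$ and so the two flows generate $A$. Discarding the times $t\le\sqrt T$ does not change the limit, so Lemma 2 shows that $\mu'$ has positive entropy. By (R),
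$$X=\operatorname{supp}\mu'\subset\overline{A\operatorname{supp}\mu}.\qquad\square$$

**Proposition 8.** *If $\mu$ is an $\mathsf a$-invariant, $U$-diffuse probability measure on $Y$, then $D\operatorname{supp}\mu$ is dense.*

*Proof.* By Lemma 1, $\mu$ is $(\omega,0)$-spread. Write $t=k\log p-s$ with $k\in\mathbb Z$ and $0\le s<\log p$. Then $h_t\mu=\mathsf c^{-k}h_{-s}\mu$.

The element $\mathsf c$ commutes with $U$, and $h_s$ maps $(r,0)$-thin sets to $(p^2r,0)$-thin sets. So every $h_t\mu$ is $(\omega(p^2\,\cdot),0)$-spread. By Proposition 6(b) and Lemma 2, a limit of the averages of $h_t\mu$ is a probability measure of positive entropy. It is invariant under $\mathsf a$ and the $h_t$, hence under $D$. Apply (R). $\square$

**Proof of Theorem C.** Let $a_t$ be the given flow. Almost every $a_t$-orbit is dense in $\operatorname{supp}\mu$. So it suffices to show that $A\operatorname{supp}\mu$ is dense unless almost every lattice is split.

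The statement is unchanged by permuting coordinates and by the duality $x\mapsto x^*$. We may therefore assume that $\lambda_1>\lambda_0\ge\lambda_2$. The unstable group $V$ is $UN$ if $\lambda_0>\lambda_2$, and $UU_{12}$ otherwise. By (E) and ergodicity, $\mu$ is $V$-diffuse.

*Case 1: $\mu$ is not $(V\cap N)$-diffuse.* By ergodicity it is carried by a $(V\cap N)$-sparse set. Apply Lemma 1(b) and Proposition 7(ii).

*Case 2: $\mu$ is $(V\cap N)$-diffuse but not $U_{12}$-diffuse.* Then $V\cap N=N$ and $\lambda_0>\lambda_2$. Apply duality and interchange coordinates $1$ and $2$. This sends $N$ to $UU_{12}$ and $U_{12}$ to itself. The new exponents $(-\lambda_0,-\lambda_2,-\lambda_1)$ satisfy the inequalities in Proposition 7(ii). Apply Lemma 1(b) with $W=UU_{12}$, and then that proposition.

*Case 3: $\mu$ is $U_{12}$-diffuse.* Relabel the coordinates so that $\mu$ is $U$-diffuse and $\lambda_1>\lambda_0$. If now $\lambda_2\ne0$, apply Proposition 7(i).

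Suppose that $\lambda_2=0$, so that $\mu$ is invariant and ergodic under $(h_t)$. If both $x$ and $x^*$ contain nonzero vectors on the last coordinate axis, then $x$ is split. So, unless almost every lattice is split, ergodicity shows that either almost no $x^*$ or almost no $x$ contains such a vector.

In the first case $c_s\mu(\Delta=0)\to0$ as $s\to+\infty$. In the second case the same holds as $s\to-\infty$. With the corresponding sign, put $\mu_T=\frac1T\int_0^Tc_{\pm s}\mu\,ds$. These measures satisfy the hypotheses of Proposition 6(c). Any limit is an $A$-invariant probability measure, and it has positive entropy by Lemma 2. Apply (R). $\square$

## 6. The sets of dimension zero

Let $F=\mathbb R$ or $\mathbb Q_p$, and consider the open set
$$\Omega_\delta=\{w\in\mathbb R^2\times F:\ w_0>0,\ 0<|w_0|\,|w_1|\,|w_2|<\delta\}.$$
Let $K_\delta\subset X$ consist of the lattices having a translate that misses $\Omega_\delta$. Let $K^p_\delta\subset Y$ consist of those having a translate that misses $\Omega_\delta\times\mathbb Z_p$.

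Both sets are closed, because the translates of a lattice form a compact space. The set $K_\delta$ is $A$-invariant. The set $K^p_\delta$ is $D$-invariant, because $\mathsf c$ acts on $Y$ in the same way as $p^{-1}\mathsf c=\operatorname{diag}(p^{-1},p^{-1},p^{-2},1)$, which preserves $\Omega_\delta\times\mathbb Z_p$.

The next lemma is a one-sided version of results in [Sh] and [AGVY]. It uses their idea of applying Berend's theorem over a compact orbit.

**Lemma 9.** *For every $\delta>0$, we have $K_\delta\ne X$ and $K^p_\delta\ne Y$.*

*Proof.* We first choose a lattice $\Lambda\subset\mathbb R^2\times F$ and a group $\Sigma\cong\mathbb Z^2$.

- If $F=\mathbb R$, take a totally real cubic field $k$. Let $\Lambda=\mathcal O_k$, and let $\Sigma$ be the group of totally positive units.
- If $F=\mathbb Q_p$, take a real quadratic field $k$ in which $p=\mathfrak p\mathfrak p'$ splits. Let $\varpi$ be a totally positive generator of a positive power of $\mathfrak p$. Let $\Lambda=\mathcal O_k[1/\varpi]\subset\mathbb R^2\times k_{\mathfrak p}$. Let $\Sigma$ be generated by $\varpi$ and a totally positive unit $\upsilon\ne1$.

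In both cases $\Sigma$ acts diagonally and preserves $\Lambda$ and $\Omega_\delta$. The vectors $(\log|\sigma_i|)_{i=0}^2$, for $\sigma\in\Sigma$, form a lattice in the plane of coordinate sum zero. The character $\chi(\sigma)=\sigma_1/\sigma_0$ is injective, since $\chi(\sigma)=1$ forces $\sigma\in\mathbb Q$ and then $\sigma=1$.

*Step 1: every proper closed $\Sigma$-invariant subset $Z$ of $S=(\mathbb R^2\times F)/\Lambda$ is finite.* For $F=\mathbb R$, this is (B).

For $F=\mathbb Q_p$, let $P:S\to\mathbb R^2/\mathcal O_k$ be the quotient by $\mathbb Z_p$. Apply (B) to the semigroup generated by $\varpi$ and $\upsilon^{\pm1}$. It shows that $PZ$ is finite or is the whole torus. The maps $P\varpi^{-j}$, for $j\ge0$, all send $Z$ onto $PZ$, and their kernels shrink to zero. So in the first case $|Z|\le|PZ|$, and in the second case $Z=S$.

*Step 2: every translate of $u(1)\Lambda$ meets every $\Omega_\delta$.* Suppose that $u(1)(\Lambda+\xi)$ misses $\Omega_\delta$, where $\xi\in S$. Then
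$$u(\chi(\sigma))(\Lambda+\sigma\xi)\cap\Omega_\delta=\varnothing\qquad(\sigma\in\Sigma). \tag{4}$$
Let $Z$ be the set of limit points of $\sigma\xi$ as $\chi(\sigma)\to0$. It is closed and $\Sigma$-invariant. By (4), its points are translates of $\Lambda$ that miss $\Omega_\delta$, so $Z\ne S$. Thus $Z$ is finite. Each of its points is fixed by some $\sigma\ne1$ and is therefore torsion. Choose $m\ge1$ with $mZ=0$.

Now $\sigma m\xi\to0$ as $\chi(\sigma)\to0$. Choose lifts $v(\sigma)\in\mathbb R^2\times F$ of these points that tend to zero. Choose generators $\tau_1,\tau_2$ of $\Sigma$ with $\chi(\tau_i)<1$. Since $\Lambda$ is discrete, $v(\tau_i\sigma)=\tau_iv(\sigma)$ whenever $\chi(\sigma)$ is small. Any two elements of $\Sigma$ have a common multiple by nonnegative powers of $\tau_1,\tau_2$. Hence $v(\sigma)=\sigma v$ for one fixed vector $v$ whenever $\chi(\sigma)$ is small.

Each $|\sigma_i|$ is unbounded on every half-plane $\{\chi<r\}$. So $v=0$, and $m\xi=0$.

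A finite-index subgroup of $\Sigma$ therefore fixes $\xi$. Its image under $\chi$ is dense in $\mathbb R_{>0}$. By (4), $u(t)(\Lambda+\xi)$ misses $\Omega_\delta$ for a dense set of $t>0$. But $\Lambda$ is cocompact, so $\Lambda+\xi$ contains a point $w$ with $w_0>0>w_1$ and $w_2\ne0$. Then $u(t)w\in\Omega_\delta$ for all $t\ne-w_1/w_0$ sufficiently close to $-w_1/w_0$. This is a contradiction.

*Step 3: normalization.* Multiplying $w_0$ by a positive constant, or $w_2$ by a nonzero constant, only changes $\delta$. In the real case such a rescaling puts $u(1)\Lambda$ in $X\setminus K_\delta$.

In the $p$-adic case such a rescaling puts $u(1)\mathcal O_k[1/p]\subset\mathbb R^2\times k_{\mathfrak p}\times k_{\mathfrak p'}$ in $Y$. The ring $\mathcal O_k[1/p]$ is dense in $k_{\mathfrak p'}$, and its $\mathfrak p'$-integral elements form $\Lambda$. So in any translate of $u(1)\mathcal O_k[1/p]$, the points with $w_3\in\mathbb Z_p$ project onto a translate of $u(1)\Lambda$. Step 2 applies. $\square$

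**Proof of Theorem A(1).** Put
$$x_\alpha=u(\alpha)\mathbb Z[1/p]^2=\{(n,n\alpha+m,n,m):n,m\in\mathbb Z[1/p]\}\in Y.$$
Let $K^{(j)}_\delta$ be the closed set of lattices having a translate that misses
$$(\Omega_\delta\times\mathbb Z_p)\cap\{|w_2|_p\le p^{2j}\}.$$
By compactness of the space of translates, these sets decrease to $K^p_\delta$. The element $\mathsf a$ acts on $Y$ as $\operatorname{diag}(p^{-2},1,p^{-2},1)$, so $\mathsf a^jK^{(0)}_\delta=K^{(j)}_\delta$.

Let $\alpha\in\mathcal E_p$, with shifts $\gamma,\kappa$. The points of $x_\alpha-(0,\gamma,\kappa,0)$ with $w_2,w_3\in\mathbb Z_p$ have $n,m\in\mathbb Z$. Their products $n|n\alpha+m-\gamma|\,|n-\kappa|_p$ are bounded away from zero for large $n$. For the finitely many remaining $n\ge1$, the nonzero products are also bounded away from zero. Hence $x_\alpha\in K^{(0)}_\delta$ for some rational $\delta>0$.

Since $\mathcal E_p$ is $1$-periodic, it suffices to show that each compact set $\{\alpha\in[0,1]:x_\alpha\in K^{(0)}_\delta\}$ has dimension zero. If one does not, Frostman's lemma gives a measure $\nu$ on it as in Lemma 3.

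The points $\mathsf a^jx_\alpha=x_{p^{2j}\alpha}$ lie in a compact unipotent orbit, isomorphic to $(\mathbb R\times\mathbb Q_p)/\mathbb Z[1/p]$. So Lemma 3 applies with $a=\mathsf a$ and $b=p^2$. After normalization, it gives an $\mathsf a$-invariant, $U$-diffuse probability measure. This measure is carried by every $K^{(j)}_\delta$, hence by $K^p_\delta$. Proposition 8 gives $K^p_\delta=Y$, contrary to Lemma 9. $\square$

**Proof of Theorem B(1) and B(2).** Put
$$x_{\alpha,\beta}=\{(n,n\alpha+m_1,n\beta+m_2):n,m_1,m_2\in\mathbb Z\}.$$
As above, $(\alpha,\beta)\in\mathcal E$ implies $x_{\alpha,\beta}\in K_\delta$ for some rational $\delta>0$.

(1) Suppose that $\{\beta\in[0,1]:x_{\alpha,\beta}\in K_\delta\}$ has positive dimension, and take a Frostman measure on it. A nonzero vector of $h_tx_{\alpha,\beta}$ either has length at least one or projects to a nonzero vector of $h_t\Lambda_\alpha$. Since $\alpha$ is tight, Lemma 3 applies with the root group $U_{20}$, $a=h_{\log2}$ and $b=2$.

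Normalize the resulting measure and average it under $h_t$ for $t\in[0,\log2]$. We obtain an $(h_t)$-invariant, $U_{20}$-diffuse probability measure on $K_\delta$. After interchanging coordinates $1$ and $2$, Proposition 7(i) applies with exponents $(-1,0,1)$. So $K_\delta=X$, contrary to Lemma 9.

(2) Let $a_t=\operatorname{diag}(e^{-t},e^{r_1t},e^{r_2t})$. By Mahler's criterion, pairs in $\mathrm{Bad}(r_1,r_2)$ give bounded forward $a_t$-orbits. Suppose that the assertion fails. Then there are $\delta>0$ and a compact set $C$ such that the compact set
$$Z=\{x\in K_\delta:a_tx\in C\text{ for all }t\ge0\}$$
contains $x_{\alpha,\beta}$ for a set of pairs of positive dimension.

The map $a_1$ expands both parameters by a factor between $e$ and $e^2$. So $e^{-n}$-separated pairs in a small ball give orbits that separate by a fixed distance within $n$ steps. Hence $a_1$ has positive topological entropy on $Z$. The variational principle gives an ergodic $(a_t)$-invariant probability measure of positive entropy on $Z$.

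No exponent of $a_t$ vanishes. So every split lattice has a divergent forward orbit, since either its axis or its plane is contracted in volume. Thus $Z$ contains no split lattice. Theorem C gives $K_\delta=X$, again a contradiction. $\square$

## 7. Proof of Theorem A(2)

Put $r_i=p^{2^i}\sum_{k\le i}\epsilon_kp^{-2^k}$. This is an integer prime to $p$. For even $j\ge2$, define $i=i(j)$ by $2^{i-1}\le j<2^i$, and put
$$b_0=p^{j-2^{i-1}}r_{i-1},\qquad B=\epsilon_ip^{2^i-j}.$$
Note that $4\le|B|\le p^j$.

**The continued fraction of $p^j\alpha$.** We use the folding identity [PS]. If $R_m/q_m$ is the last convergent of $[b_0;b_1,\dots,b_m]$, then
$$[b_0;b_1,\dots,b_m,z,-b_m,\dots,-b_1]=\frac{R_m}{q_m}+\frac{(-1)^m}{zq_m^2}.$$
The $i$-th partial sum of $p^j\alpha$ is $[b_0;B]$. For $k\ge i$, the $k$-th partial sum has exact denominator $q=p^{2^k-j}$, and the next term of the series is $\pm1/(p^jq^2)$. Repeated folding gives
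$$p^j\alpha=[b_0;B,\pm p^j,-B,\pm p^j,B,\pm p^j,-B,\dots].$$

Let $R_m/q_m$ be its convergents, with $(R_{-1},q_{-1})=(1,0)$ and $(R_0,q_0)=(b_0,1)$. The usual recursion gives the first two inequalities below. Summing the differences of consecutive convergents gives the third:
$$3|q_m|\le|q_{m+1}|\le(p^j+1)|q_m|,\qquad|q_mp^j\alpha-R_m|\le\frac2{|q_{m+1}|}. \tag{5}$$
Modulo $p^j$, the even-indexed numerators all equal $b_0$. The odd-indexed ones alternate between $1$ and $Bb_0+1=\epsilon_ir_i$. Thus
$$R_m\equiv1,\quad\epsilon_ir_i\quad\text{or}\quad p^{j-2^{i-1}}r_{i-1}\pmod{p^j}. \tag{6}$$

**The choice of $\kappa$.** Let $c=1/(2p^2)$. We choose compatible residues $\kappa_j\bmod p^j$, for $j=2,4,6,\dots$, such that
$$\|\kappa_jr/p^j\|\ge c\qquad\text{for }r\in\{1,\,r_{i(j)-1},\,r_{i(j)}\}. \tag{7}$$
A residue modulo $p^{j-2}$ has $p^2$ lifts. For each $r$, the corresponding values $\kappa_jr/p^j$ run through a coset of $p^{-2}\mathbb Z/\mathbb Z$. So each $r$ excludes at most one lift. Since $p^2>3$, some lift remains. Let $\kappa\in\mathbb Z_p$ be the limit.

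**Integers close to $\kappa$.** Let $n\equiv\kappa\pmod{p^j}$, with $j\ge2$ even. Combining (6) with (7), at the levels $j$ and $2^{i-1}$, gives
$$\|nR_m/p^j\|\ge c\qquad\text{for all }m\ge-1.$$
In particular $|n|\ge cp^j$. Put $H=4|n|/(cp^j)\ge4$, and choose $m\ge0$ with $|q_m|\le H<|q_{m+1}|$. By (5),
$$c\le\Big\|\frac{nR_m}{p^j}\Big\|\le|q_m|\,\|n\alpha\|+\frac{2|n|}{p^j|q_{m+1}|}\le H\|n\alpha\|+\frac c2.$$
Hence $|n|\,\|n\alpha\|\ge c^2p^j/8$. Since $|n|\ge cp^j$, there is a largest even $j$ with $n\equiv\kappa\pmod{p^j}$. For this $j$ we have $|n-\kappa|_p\ge p^{-j-1}$, and so
$$|n|\,\|n\alpha\|\,|n-\kappa|_p\ge\frac{c^2}{8p}.$$

**The remaining integers.** If $n\not\equiv\kappa\pmod{p^2}$, then $|n-\kappa|_p\ge1/p$. So it remains to check that $\alpha$ is badly approximable.

Use (5) with $j=2$. For $n\ne0$, choose $m$ with $|q_m|\le4|n|<|q_{m+1}|$, and let $n'$ be an integer nearest to $np^2\alpha$. The integer $nR_l-n'q_l$ is nonzero for at least one $l\in\{m,m+1\}$. For that $l$,
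$$1\le|q_l|\,\|np^2\alpha\|+\tfrac12\le4p^2(p^2+1)\,|n|\,\|n\alpha\|+\tfrac12.$$
This bounds $|n|\,\|n\alpha\|$ away from zero. $\square$

## 8. Proof of Theorem B(3)

As in [M], the good rational approximations to $\alpha$ and $\beta$ will alternate. We link them by a congruence that leaves many choices at each step. In this section $|b|$ is the maximum norm.

Fix a large integer $M$ and put $M_k=M^{3^k}$. Start with
$$(p_{-2},q_{-2})=(p_{-1},q_{-1})=(1,0),\qquad(p_0,q_0)=(p_1,q_1)=(0,1).$$
For $k\ge2$, put $(p_k,q_k)=d_k(p_{k-2},q_{k-2})+(p_{k-4},q_{k-4})$, where the positive integer $d_k$ is chosen so that
$$M_k\le q_k\le2M_k,\qquad q_kp_{k-1}\equiv1\pmod{q_{k-1}}. \tag{8}$$
Inductively, $q_{k-1}$ is prime to both $q_{k-2}$ and $p_{k-1}$. So the congruence prescribes one class of $d_k$ modulo $q_{k-1}$. The number of admissible choices is at least
$$\frac{M_k}{q_{k-1}q_{k-2}}-1\ge\frac15M_k^{5/9}.$$

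Let $\alpha=[0;d_2,d_4,\dots]$ and $\beta=[0;d_3,d_5,\dots]$. Write $\vartheta_k=\alpha$ for even $k$ and $\vartheta_k=\beta$ for odd $k$. Then $|q_k\vartheta_k-p_k|\le1/q_{k+2}$.

**Step 1: these pairs form a set of dimension at least $1/4$.** Fix $d_2$, and choose each later $d_k$ uniformly among its admissible values. A cylinder of level $k$ then has mass $O(5^kM_k^{-5/6})$.

If two sequences first differ at $k\ge3$, the corresponding complete quotients differ by at least $q_{k-1}-1\ge M_{k-1}/2$. Their values of $\vartheta_k$ therefore differ by at least
$$s_k=\frac{M_{k-1}/2}{(4M_k)^2}=\frac1{32}M_k^{-5/3}.$$
A set of diameter $r\in[s_k,s_{k-1})$ meets at most one cylinder of level $k-1$, and at most $2r/s_k$ cylinders of level $k$. Up to a constant, its mass is at most
$$5^k\min\big(M_k^{-5/18},\,rM_k^{5/6}\big)\le5^k\big(M_k^{-5/18}\big)^{3/4}\big(rM_k^{5/6}\big)^{1/4}=5^kr^{1/4}.$$
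Since $5^k=r^{-o(1)}$, the mass distribution principle gives the claim.

From now on, fix one such pair and write $L(b)=\|b_1\alpha+b_2\beta\|$ for $b\in\mathbb Z^2$.

**Step 2: linear independence.** For large $k$,
$$b\ne0,\quad L(b)\le3/q_k\quad\Longrightarrow\quad|b|\ge q_{k-2}. \tag{9}$$
Indeed, suppose that $|b|<q_{k-2}$. Replace $\alpha$ and $\beta$ by their convergents with the coprime denominators $q_{k-2}$ and $q_{k-1}$. This changes $b_1\alpha+b_2\beta$ by at most $2/q_k$, and the new value is not an integer. So $1/(q_{k-2}q_{k-1})\le5/q_k$, contrary to (8).

In particular, $1,\alpha,\beta$ are linearly independent over $\mathbb Q$.

**Step 3: a sparse family of dual vectors.** Let $\mathbf e_k=(q_k,0)$ for even $k$ and $\mathbf e_k=(0,q_k)$ for odd $k$. Then $L(\mathbf e_k)\le1/q_{k+2}$.

For even $k$, (8) gives an integer $p'_k$ with $|q_k\beta-p'_k|\le2/q_{k-1}$. Define
$$\mathcal L_k=\{b\in\mathbb Z^2:b_1p_k+b_2p'_k\equiv0\pmod{q_k}\},$$
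a lattice of index $q_k$. For odd $k$, define $\mathcal L_k$ with the two coordinates interchanged.

Call a nonzero $b\in\mathcal L_k$ *minimal* if $(|b_1|,|b_2|)$ is minimal, in the coordinatewise order, among the nonzero vectors of $\mathcal L_k$. Let $\mathcal F$ consist, for all large $k$, of $\mathbf e_k$ and the minimal $b\in\mathcal L_k$ with $q_{k-2}\le|b|<q_k$.

Suppose that two distinct minimal vectors $b,\tilde b\in\mathcal L_k$ lie in the same closed quadrant and satisfy $0<|b_1|\le|\tilde b_1|<2|b_1|$. Minimality of $\tilde b$ gives $|\tilde b_2|\le|b_2|$. Then $\tilde b-b$ contradicts the minimality of $b$. The same argument applies to the second coordinate. So each $\mathcal L_k$ has at most eight minimal vectors in a shell $2^i\le|b|<2^{i+1}$. Each shell meets at most three of the ranges $[q_{k-2},q_k)$, so it contains at most $25$ vectors of $\mathcal F$.

We claim that if $S,T\ge1$ and $ST$ is large, then some $b\in\mathcal F$ satisfies
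$$|b_1|\le S,\qquad|b_2|\le T,\qquad L(b)\le\frac3{ST}. \tag{10}$$
Choose $k$ with $q_k\le ST<q_{k+1}$. By symmetry, assume that $k$ is even. If $S\ge q_k$, take $\mathbf e_k$. If $T\ge q_{k-1}$, take $\mathbf e_{k-1}$. Otherwise, Minkowski's theorem gives a minimal $b\in\mathcal L_k$ with $|b_1|\le S$ and $|b_2|\le q_k/S\le T$. For this vector,
$$L(b)\le\frac1{q_k}\Big(\frac S{q_{k+2}}+\frac{2q_k}{Sq_{k-1}}\Big)\le\frac3{ST}.$$
By (9), it belongs to $\mathcal F$. This proves (10).

**Step 4: the shifts.** There are $c>0$ and $\gamma=(\gamma_1,\gamma_2)$ such that $\|b\cdot\gamma\|\ge c$ for all $b\in\mathcal F$.

To see this, let $R$ be a large power of two and put $c=R^{-2}$. Take a closed square of side $R^{-i}/4$, with $i\ge1$, and divide it into $R^2$ equal squares. There are $O(\log R)$ vectors $b\in\mathcal F$ with $R^{i-1}\le|b|<R^i$.

For each of them, $b\cdot\gamma$ varies by less than $1/2$ on the large square. So the condition $\|b\cdot\gamma\|<c$ removes at most one strip, of width at most $2R^{-i-1}$. This strip meets $O(R)$ of the small squares. For large $R$, some small square avoids all the strips. Iterate, and let $\gamma$ be the common point of the nested squares.

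**Step 5: transference.** Let $|n|$ be large, and put
$$\xi=\|n\alpha-\gamma_1\|,\qquad\zeta=\|n\beta-\gamma_2\|,\qquad H=9|n|/c.$$
For every $b\in\mathcal F$, the triangle inequality gives
$$c\le|b_1|\xi+|b_2|\zeta+|n|L(b). \tag{11}$$
Apply this to $\mathbf e_k$ with $q_k\le H<q_{k+2}$, once for each parity of $k$. We obtain $\xi,\zeta\ge c/(2H)$. So if $\max(\xi,\zeta)\ge c/4$, then $\xi\zeta\ge c^2/(8H)$.

Otherwise, put $S=c/(4\xi)>1$ and $T=c/(4\zeta)>1$. If $ST\ge H$, then (10) and (11) give $c\le c/4+c/4+c/3$, which is false. So $ST<H$, that is, $\xi\zeta>c^2/(16H)$.

In both cases,
$$|n|\,\|n\alpha-\gamma_1\|\,\|n\beta-\gamma_2\|\ge\frac{c^3}{144}.$$
Together with Steps 1 and 2, this proves Theorem B(3). $\square$
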